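\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Uncomputability of optimal decentralized control and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear plant controlled by several local controllers that do not communicate. Our main result is that the best $H_2$ or $H_\infty$ performance attainable by linear time-invariant local controllers cannot be computed, even approximately. No algorithm distinguishes plants for which a finite-dimensional decentralized controller has cost zero from plants for which every stabilizing decentralized controller, of finite or infinite order, has cost greater than one. This holds for stable plants of bounded order with ten local controllers. The proof encodes integers in nearly extremal functions of the Schwarz lemma. As consequences, the McMillan degree needed to meet a performance bound has no computable upper bound, and the least number of communication links cannot be computed. We also show that regular implementability by a decentralized controller with a prescribed input-output partition is undecidable.
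\end{abstract}

\section{Introduction}

This paper is concerned with what can be achieved by attaching a controller of a prescribed structure to a linear plant. In the behavioral approach \cite{Willems97}, the variables of the plant are divided into \emph{to-be-controlled variables} and \emph{control variables}. A controller adds laws on the latter, with the aim that the former meet a \emph{specification}.

For a single controller with access to all control variables, the theory is effective. The implementable and the regularly implementable specifications are characterized in \cite{WT02,BT02}. Julius, Polderman and van der Schaft \cite{JPS} add structural requirements. They give algorithms for finding a regular controller that uses the fewest channels, and one that respects a given input-output partition. They close by asking for a controller of least McMillan degree.

The study of channels in \cite{JPS} is motivated by the cost of communication over a distance. If the control variables are themselves spread over several stations, the same concern leads to \emph{decentralized control}, where each station has its own controller. Decentralized stabilizability is settled by the fixed modes of Wang and Davison \cite{WD73}. Decentralized performance has resisted a general solution since the example of Witsenhausen \cite{Wit68}, even when only linear time-invariant controllers are allowed. For such controllers the problem is convex under quadratic invariance \cite{RL06}, and this condition is essentially necessary for convexity of the set of Youla parameters \cite{LL16}.

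Several hardness results point to the difficulty of the general case. A discrete version of Witsenhausen's problem is NP-complete \cite{PT86}, and some decentralized problems with constrained static gains are NP-hard \cite{BT97}. Static output feedback stabilization has recently been shown to be NP-hard \cite{Lofberg,ACNT} and complete for the existential theory of the reals \cite{Liu}. All these problems are decidable, because the controller has a known, finite number of parameters. Undecidability is known for distributed synthesis and decentralized supervision of finite automata \cite{PR90,Tripakis}. To our knowledge, it has not been known whether the optimal decentralized $H_2$ or $H_\infty$ cost of a linear plant can be computed.

We show that it cannot. We first prove that no algorithm separates polynomial equations that have an exact solution in stable transfer functions from those that do not even have a crude approximate solution. We then build a plant whose local controllers are forced to solve given equations. This settles two problems:

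\begin{enumerate}
\item The problem of \textbf{optimal decentralized control}. Here one asks for the infimum of the closed-loop $H_2$ or $H_\infty$ norm, with no restriction on the order of the controllers. We prove that no algorithm tells cost zero from cost greater than one (Theorem \ref{main}). Neither the least McMillan degree nor the least interaction needed for a given performance can be computed (Corollaries \ref{degree} and \ref{links}).

\item The problem of \textbf{decentralized implementability}. This is the problem with input-output partition constraint of \cite{JPS}, posed for several stations. We prove that it is undecidable (Theorem \ref{exact}).
\end{enumerate}

Some of the ingredients have a history. Blondel and Gevers \cite{BG93} used analytic functions that omit two values to show that simultaneous stabilizability has no rational criterion. Reducing Diophantine equations to real inequalities by means of a periodic function goes back to Richardson \cite{Richardson}. Polynomial equations are encoded in linear networks in \cite{DFZ}, and the way we force matrices to commute is familiar from the theory of subspace configurations \cite{GP}. The work here lies in making such encodings survive errors of constant size, when the gains are unbounded and the errors are small only in mean square.

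We work in continuous time. The proofs apply to discrete time if the variable $z$ introduced below is read as the unit delay and the filter $1/(s+1)$ is omitted.

\section{Background material\label{sec2}}

The to-be-controlled variables are $w=(d,e)$, where $d$ is a disturbance and $e$ is an error. There are $r$ stations. The control variables of station $i$ are a measurement $y_i$ and a control input $u_i$, both vector valued. Until Section \ref{sec5}, the plant is given by a proper, stable, real rational transfer matrix,
\begin{equation}
\begin{bmatrix} e\\ y\end{bmatrix}
=\begin{bmatrix} G_{ed} & G_{eu}\\ G_{yd} & G_{yu}\end{bmatrix}
\begin{bmatrix} d\\ u\end{bmatrix}.
\end{equation}
A \emph{decentralized controller} has the form $u_i=K_iy_i$, $i=1,\dots,r$. With $K=\operatorname{diag}(K_1,\dots,K_r)$, the transfer matrix from $d$ to $e$ is
\begin{equation}
T(K)=G_{ed}+G_{eu}QG_{yd},\qquad Q=K(I-G_{yu}K)^{-1}.
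\end{equation}
Since the plant is stable, $K$ is internally stabilizing if and only if $Q$ is stable.

We call the plant \emph{acyclic} if $y_i$ does not depend on $u_j$ for $j\geq i$. In that case $Q$ is a polynomial in $K$ and $G_{yu}$, and its diagonal blocks are the $K_i$. Hence $K$ is stabilizing if and only if every $K_i$ is stable. Our lower bounds cover a larger class. We call $K$ \emph{admissible} if it is holomorphic in the open right half plane and real on the positive real axis. The norms $\|T\|_2$ and $\|T\|_\infty$ are those of the Hardy spaces $H_2$ and $H_\infty$, and are infinite if $T$ is not in the space.

\begin{notation}
We use the variable $z=(1-s)/(1+s)$, which maps the right half plane onto the unit disc. We denote by $\mathcal{H}$ the ring of functions that are holomorphic in the open disc and real on $(-1,1)$. Its subring $\mathcal{R}$ consists of the rational functions without poles in the closed disc, that is, the proper stable transfer functions. We put
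\[
\beta(z):=\max\left\{1,\frac{1}{10(1-|z|)}\right\},\qquad p(z):=\frac{1+z}{1-z}.
\]
For a polynomial $F$, the sum of the absolute values of its coefficients is denoted by $\|F\|$.
\end{notation}

We need only one property of the two norms. Suppose that $T(s)=\widetilde{T}(z)/(s+1)$, and that $\|T\|_2\leq1$ or $\|T\|_\infty\leq1$. Then every entry of $\widetilde T$ satisfies
\begin{equation}
|\widetilde{T}_{ij}(z)|\leq\frac{2}{1-|z|}\leq20\beta(z),\qquad |z|<1. \label{growth}
\end{equation}
For $H_\infty$ this follows from $|s+1|=2/|1+z|$. For $H_2$ it follows from $|T_{ij}(s)|^2\leq1/(2\operatorname{Re}s)$ and $|s+1|^2/(2\operatorname{Re}s)=2/(1-|z|^2)$.

We use two forms of the unsolvability of Hilbert's tenth problem.

\begin{theorem}
\label{mrdp}(cf. \cite{Matiyasevich,Jones}) There is an integer $l$ such that no algorithm decides whether a given polynomial $\Phi$ with integer coefficients, of degree at most four in $l$ variables, has a zero in $\mathbb{Z}^l$.
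\end{theorem}

\begin{theorem}
\label{denef}(cf. \cite{Denef}) No algorithm decides whether a given polynomial $F\in\mathbb{Z}[z,k_1,\dots,k_n]$ has a zero $(k_1,\dots,k_n)\in\mathbb{R}[z]^n$.
\end{theorem}

The number $l$ is fixed from now on, and $\Phi$ always denotes a polynomial as in Theorem \ref{mrdp}.

Finally, let $\lambda$ be the elliptic modular function, and put $\varphi(h):=\lambda(\mathrm{i}h/\pi)/16$ for $\operatorname{Re}h>0$. The following facts are classical \cite{Ahlfors,Borwein}. The function $\varphi$ is a covering map from the right half plane onto $\mathbb{C}\setminus\{0,\frac1{16}\}$. It maps the interval $(\pi,\infty)$ onto $(0,\frac1{32})$. By the product formula for $\lambda$,
\begin{equation}
\varphi(h)=\exp\left(-h+\psi(e^{-h})\right),\qquad \psi\in\mathcal{H},\quad \psi(q)=-8q+O(q^2). \label{modular}
\end{equation}
In particular, $\varphi$ has period $2\pi\mathrm{i}$ and commutes with complex conjugation.

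\section{Polynomial equations and their approximate solutions\label{sec3}}

In this section we study equations whose unknowns are functions on the disc.

\begin{definition}
Let $\mathcal{F}$ be a finite subset of $\mathbb{Z}[z,k_1,\dots,k_n]$. An \emph{exact solution} of $\mathcal{F}$ is a $k\in\mathcal{R}^n$ such that $F(z,k(z))=0$ identically, for all $F\in\mathcal{F}$. An \emph{approximate solution} is a $k\in\mathcal{H}^n$ such that
\begin{equation}
|F(z,k(z))|\leq\tfrac12\beta(z)^{12}\qquad\text{for all }F\in\mathcal{F},\ |z|<1. \label{approx}
\end{equation}
\end{definition}

An approximate solution is allowed an error of $\frac12$ for $|z|\leq\frac9{10}$, and an error that grows without bound near the unit circle.

Each integer will be represented by a pair $g,x\in\mathcal{H}$. With such a pair we associate
\begin{equation}
f:=g\cdot\left(1-z(1+4z^2)x\right). \label{deff}
\end{equation}
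Thus $f$ and $g$ agree at $0$ and at $\pm\mathrm{i}/2$. We shall require that both omit the values $0$ and $\frac1{16}$, and that
\begin{equation}
f<g^4(1+64g)\qquad\text{at }z=\tfrac13. \label{ineq}
\end{equation}
The next lemma shows that $x(0)$ is then close to a multiple of $5\pi$. All constants in this section, including those implied by $O(\cdot)$, are absolute.

\begin{lemma}
\label{rigid}Let $g,x\in\mathcal{H}$ and $0<\delta\leq\frac1{10}$. Suppose that $f$ and $g$ omit $0$ and $\frac1{16}$ for $|z|<1-\delta$, and that $g(0)=\varphi(t)$ with $t>\pi$.\newline
(a) We have $x(0)=O(t)$. For $|z|\leq\frac12$, both $f(z)$ and $g(z)$ are $O(e^{-t/4})$.\newline
(b) If (\ref{ineq}) holds, then
\[
|x(0)-4t|+\operatorname{dist}(4t,5\pi\mathbb{Z})=O(\epsilon),\qquad\text{where }\epsilon:=t\delta+e^{-t/4}.
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is a covering map, we can write $f=\varphi\circ h_f$ and $g=\varphi\circ h_g$ for $|z|<1-\delta$. Here $h_f$ and $h_g$ are holomorphic with positive real part, and $h_f(0)=h_g(0)=t$. By uniqueness of the lifts, they are real on the real axis.

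Put $\zeta=z/(1-\delta)$, so that $|\zeta|\leq\frac59$ when $|z|\leq\frac12$. By Harnack's inequality, both lifts have real part at least $t/4$ there. Hence (\ref{modular}) gives
\begin{equation}
f=\exp\left(-h_f+O(e^{-t/4})\right),\quad g=\exp\left(-h_g+O(e^{-t/4})\right),\qquad |z|\leq\tfrac12. \label{asym}
\end{equation}
Taking logarithmic derivatives in (\ref{deff}) and (\ref{modular}), we obtain
\begin{equation}
x(0)=\frac{g'(0)}{g(0)}-\frac{f'(0)}{f(0)}=\left(1+O(e^{-t})\right)\left(h_f'(0)-h_g'(0)\right). \label{xzero}
\end{equation}
The Schwarz lemma bounds $|h_f'(0)|$ and $|h_g'(0)|$ by $2t/(1-\delta)$. This proves (a).

For (b) we use the Herglotz representation. There are positive measures $m_f$ and $m_g$ of mass $t$ on $[-1,1]$ such that
\[
h_f(z)=\int\frac{1-\zeta^2}{1-2c\zeta+\zeta^2}\,dm_f(c),
\]
and likewise for $h_g$. The kernel equals $p(\zeta)$ at $c=1$ and $p(-\zeta)$ at $c=-1$. Subtracting these values gives
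\begin{align}
tp(\zeta)-h_f(z)&=\int\frac{2\zeta\,p(\zeta)}{1-2c\zeta+\zeta^2}\,(1-c)\,dm_f(c),\label{hf}\\
h_g(z)-tp(-\zeta)&=\int\frac{2\zeta\,p(-\zeta)}{1-2c\zeta+\zeta^2}\,(1+c)\,dm_g(c).\label{hg}
\end{align}
The two fractions are uniformly bounded for $|z|\leq\frac12$. At $z=\frac13$ they are bounded below by a positive constant.

At $z=\frac13$ we have $p(\zeta)-4p(-\zeta)=O(\delta)$, because $p(\frac13)=2$ and $p(-\frac13)=\frac12$. By (\ref{ineq}) and (\ref{asym}), we also have $4h_g(\frac13)-h_f(\frac13)\leq O(e^{-t/4})$. Adding four times (\ref{hg}) to (\ref{hf}) at this point therefore yields
\[
\int(1-c)\,dm_f(c)+\int(1+c)\,dm_g(c)=O(\epsilon).
\]
We substitute this back into (\ref{hf}) and (\ref{hg}), and use $p(\pm\zeta)=p(\pm z)+O(\delta)$. The result is
\[
h_f(z)=tp(z)+O(\epsilon),\quad h_g(z)=tp(-z)+O(\epsilon),\qquad|z|\leq\tfrac12.
\]
Since $p'(0)=2$, Cauchy's estimate and (\ref{xzero}) give $x(0)=4t+O(\epsilon)$.

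Finally, $f(\mathrm{i}/2)=g(\mathrm{i}/2)$. By (\ref{asym}), the difference $h_f(\mathrm{i}/2)-h_g(\mathrm{i}/2)$ is within $O(\epsilon)$ of $2\pi\mathrm{i}\mathbb{Z}$. As $p(\pm\mathrm{i}/2)=(3\pm4\mathrm{i})/5$, this difference is $8\mathrm{i}t/5+O(\epsilon)$. Hence $4t$ is within $O(\epsilon)$ of $5\pi\mathbb{Z}$.
\end{proof}

Conversely, every large integer can be represented by polynomials.

\begin{lemma}
\label{exist}For every sufficiently large integer $n$ there are real polynomials $g$ and $x$ with the following properties. The functions $f$ and $g$ omit $0$ and $\frac1{16}$ on the closed unit disc, (\ref{ineq}) holds, $0<g(0)<\frac1{32}$, and $|x(0)-5\pi n|<1/n$.
\end{lemma}

\begin{proof}
For $0<\theta\leq1$, let $h(z)=tp(\theta z)$, with $t>0$ chosen such that $\operatorname{Im}h(\mathrm{i}/2)=\pi n$. Put $f(z)=\varphi(h(z))$ and $g(z)=\varphi(h(-z))$. These functions agree at $0$, and by periodicity also at $\pm\mathrm{i}/2$. Since $g$ has no zeros, (\ref{deff}) defines a function $x$ that is holomorphic for $|z|<1/\theta$.

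First take $\theta=1$, so that $4t=5\pi n$. Then $g(0)=\varphi(t)$, and $x(0)=4t+O(te^{-t})$ by (\ref{xzero}). With $q=e^{-t/2}$, formula (\ref{modular}) gives, at $z=\frac13$,
\[
f=q^4\left(1+O(q^4)\right),\qquad g^4(1+64g)=q^4\left(1+32q+O(q^2)\right).
\]
Thus all the required strict inequalities hold if $n$ is large.

By continuity, they still hold for some $\theta<1$. For this $\theta$, the functions $f$, $g$ and $x$ are holomorphic on a neighborhood of the closed disc, and $f$ and $g$ omit $0$ and $\frac1{16}$ there. All the properties persist when $g$ and $x$ are replaced by Taylor polynomials of sufficiently high degree, and $f$ is redefined by (\ref{deff}).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}
\label{gap}There is an algorithm that constructs from $\Phi$ a finite set $\mathcal{F}\subset\mathbb{Z}[z,k_1,\dots,k_n]$ such that the following statements are equivalent.\newline
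(i) $\Phi$ has a zero in $\mathbb{Z}^l$.\newline
(ii) $\mathcal{F}$ has an exact solution.\newline
(iii) $\mathcal{F}$ has an approximate solution.\newline
The numbers of unknowns and of polynomials do not depend on $\Phi$. Each polynomial has degree at most $11$ in the unknowns and at most $6$ in $z$.
\end{theorem}

\begin{proof}
Let $I=\{0,1,\dots,l+1\}$, and let $*$ be one further index. We take an unknown $\tau$, and unknowns $g_i,x_i,v_i$ for $i\in I\cup\{*\}$. We write $f_i$ for the expression (\ref{deff}) formed from $g_i$ and $x_i$. The set $\mathcal{F}$ contains the polynomials
\[
U_i:=v_if_ig_i(16f_i-1)(16g_i-1)-1,\qquad i\in I\cup\{*\},
\]
and the products $v_*U_i$ for $i\in I$.

Next we list some strict inequalities. Put $X=x_{l+1}-x_0$, and define the polynomial
\[
\widehat\Phi:=X^4\,\Phi\left(\frac{x_1-x_0}{X},\dots,\frac{x_l-x_0}{X}\right).
\]
Let $N_0$ be a sufficiently large integer, independent of $\Phi$. At $z=0$ we require
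\begin{equation}
\begin{gathered}
\tau>N_0+\|\Phi\|,\qquad x_*>\tau^9,\qquad 15<X<16,\qquad 4\widehat\Phi^2<X^8,\\
\tau<x_i<2\tau\quad(i\in I),\qquad 0<32g_i<1\quad(i\in I\cup\{*\}).
\end{gathered}
\label{list}
\end{equation}
At $z=\frac13$ we require (\ref{ineq}) for every $i\in I$.

Write each of these inequalities as $Y>0$, where $Y$ is a polynomial of degree at most nine in the unknowns. For each one we introduce two new unknowns $b,b'$, and add to $\mathcal{F}$ the polynomial
\begin{equation}
Yb^2-1-zb'\qquad\text{or}\qquad Yb^2-1-(3z-1)b', \label{slack}
\end{equation}
according to the point at which the inequality is required. This completes the construction.

(i $\Rightarrow$ ii) Let $\Phi(m_1,\dots,m_l)=0$. For a large integer $n_0$, put
\[
n_i=n_0+m_i\quad(1\leq i\leq l),\qquad n_{l+1}=n_0+1,\qquad n_*=n_0^{10},\qquad \tau=12n_0.
\]
Let $g_i,x_i$ be the polynomials that Lemma \ref{exist} provides for $n_i$. As $n_0\to\infty$, we have $X(0)\to5\pi$ and $\widehat\Phi\to0$ at $z=0$. So all the inequalities hold if $n_0$ is large. The equation $U_i=0$ defines $v_i\in\mathcal{R}$. In (\ref{slack}) we take for $b$ the constant equal to $Y^{-1/2}$ at the point in question, and solve for the polynomial $b'$.

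(ii $\Rightarrow$ iii) This is immediate.

(iii $\Rightarrow$ i) Take an approximate solution. Evaluating (\ref{slack}) at $0$ or $\frac13$ gives $|Yb^2-1|\leq\frac12$, with $b$ real. Hence all the inequalities hold. Put $N=\tau(0)>N_0$. By (\ref{list}), we can write $g_i(0)=\varphi(t_i)$ with $t_i>\pi$.

We first show that $f_i$ and $g_i$, for $i\in I$, omit $0$ and $\frac1{16}$ on nearly the whole disc. For every index, including $*$, they do so wherever $|U_i|<1$, and thus for $|z|\leq\frac9{10}$. Apply Lemma \ref{rigid}(a) to the index $*$, with $\delta=\frac1{10}$. It shows that $N^9=O(t_*)$. Together with $|U_*|\leq\frac12$, it also shows that $1/v_*=O(e^{-t_*/2})$ for $|z|\leq\frac12$. Since $|v_*U_i|\leq\frac12$ there, we obtain
\[
|U_i(z)|\leq e^{-cN^9},\qquad |z|\leq\tfrac12,\quad i\in I,
\]
with an absolute constant $c>0$.

Now put $\delta=N^{-8}$. On the circle $|z|=1-\delta/2$, the bound (\ref{approx}) gives $|U_i|\leq N^{96}$. We apply Hadamard's three circles theorem to the radii $\frac12$, $1-\delta$ and $1-\delta/2$. The weight of the inner circle is
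\[
\frac{\log\left((1-\delta/2)/(1-\delta)\right)}{\log(2-\delta)}\geq\frac\delta2.
\]
Consequently, if $N_0$ is large enough,
\[
|U_i(z)|\leq e^{-cN/2}N^{96}<1,\qquad|z|\leq1-\delta,\quad i\in I.
\]

We can therefore apply Lemma \ref{rigid}(b) with $\delta=N^{-8}$. As $N<x_i(0)<2N$, it first gives $N/5\leq t_i\leq N$. Its error term is then $O(N^{-7})$. So there are integers $n_i$ with
\[
|x_i(0)-5\pi n_i|\leq N^{-6},\qquad i\in I.
\]
The condition $15<X(0)<16$ forces $n_{l+1}-n_0=1$. For $1\leq i\leq l$, put $m_i=n_i-n_0$ and $m_i'=(x_i(0)-x_0(0))/X(0)$. These numbers have modulus at most $N$, and $|m_i-m_i'|\leq N^{-5}$. Since $\Phi$ has degree at most four and $\|\Phi\|<N$,
\[
|\Phi(m)-\Phi(m')|\leq4\|\Phi\|N^3N^{-5}<\tfrac12.
\]
By (\ref{list}), $|\Phi(m')|<\frac12$. Hence the integer $\Phi(m)$ is zero.
\end{proof}

\section{Optimal decentralized control\label{sec4}}

\subsection{Problem formulation}

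We address the following problem.\medskip

\noindent\textbf{Optimal decentralized control.} Given are a plant with rational coefficients and a partition of its control variables into stations. Determine, exactly or within a prescribed error, the infimum $J$ of $\|T(K)\|$ over all stabilizing decentralized controllers.\medskip

The norm may be that of $H_2$ or of $H_\infty$. The infimum may be taken over finite-dimensional controllers, or over all linear time-invariant ones. Our result is the same in each case.

\subsection{The solution}

Let $\mathcal{F}$ be any finite set of nonzero polynomials in $\mathbb{Z}[z,k_1,\dots,k_n]$, of degree at most $D\geq1$ in the unknowns. We construct a network with ten stations whose errors can be small only if its gains nearly solve $\mathcal{F}$.

Let $\mathcal{M}$ be the set of monomials in $k_1,\dots,k_n$ of degree between $1$ and $D$. The disturbance is $d=(d_1,d_2,d_3)$. Each of the signals $d_j$, $y_i$, $u_i$ is a vector indexed by the same finite set of \emph{channels}, and we write $u_i[c]$ for the component in channel $c$. Every channel $c$ has a \emph{label} $\mu(c)\in\mathcal{M}$. The intention is that every station multiplies channel $c$ by $\mu(c)$.

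The channels are of three kinds. In describing them we also define a signal $\sigma$, indexed by the channels, and an error vector $e_5$. We use the abbreviation $o:=u_9-u_2$.

\begin{description}
\item[Reference channels.] There is one for each $\mu\in\mathcal{M}$. It has label $\mu$, and we denote it by $\mu$ as well.

\item[Working channels.] For each $\mu\in\mathcal{M}$ of degree at least two, fix a factorization $\mu=k_i\nu$. Take two new channels $c,c'$, with labels $k_i$ and $\mu$ respectively. Put $\sigma[c]=u_1[\nu]$ and $\sigma[c']=d_1[\nu]$, and give $e_5$ the component
\begin{equation}
o[c]-o[c']. \label{prod}
\end{equation}
In addition, for each $\mu\in\mathcal{M}$ take a new channel $c_\mu$ with label $\mu$, and put $\sigma[c_\mu]=d_1[k_1]$. For each $F=\alpha_0(z)+\sum_\mu\alpha_\mu(z)\mu$ in $\mathcal{F}$, give $e_5$ the component
\begin{equation}
\alpha_0(z)\,d_1[k_1]+\sum_{\mu\in\mathcal{M}}\alpha_\mu(z)\,o[c_\mu]. \label{lin}
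\end{equation}

\item[Amplifying channels.] Call the reference and working channels \emph{inner}. Let $\rho$ be the vector formed by $e_5$ and the inner components of the errors $e_1,\dots,e_4$ defined below. For each $\mu\in\mathcal{M}$ and each component $\rho_j$, take a new channel $(\mu,j)$ with label $\mu$.
\end{description}

The signal $\sigma$ is zero outside the working channels. Let $L\rho$ be the signal that equals $\rho_j$ in channel $(\mu,j)$ and is zero in the inner channels. Let $V$ be a diagonal matrix with distinct integer entries $1,2,\dots$. Let $\Pi$ be the matrix whose row $c$ has a one in the column of the reference channel $\mu(c)$, and zeros elsewhere. The measurements are
\begin{equation}
\begin{aligned}
y_1&=d_1, & y_4&=d_1+d_2, & y_7&=d_1+d_3,\\
y_2&=d_2, & y_5&=d_1+Vd_2, & y_8&=\sigma,\\
y_3&=d_3, & y_6&=d_1+\Pi d_2, & y_9&=\sigma+d_2, & y_{10}&=L\rho+d_3.
\end{aligned}
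\label{meas}
\end{equation}
The errors are $e_5$ and
\begin{equation}
\begin{aligned}
e_1&=u_4-u_1-u_2, & e_4&=u_9-u_8-u_2,\\
e_2&=u_5-u_1-Vu_2, & e_6&=u_7-u_1-u_3,\\
e_3&=u_6-u_1-\Pi u_2, & e_7&=u_{10}-u_3.
\end{aligned}
\label{err}
\end{equation}
The network is acyclic, and its coefficients are in $\mathbb{Z}[z]$. For gains $K_1,\dots,K_{10}$, we denote its transfer matrix from $d$ to $(e_1,\dots,e_7)$ by $E(z)$.

\begin{remark}
Small errors $e_1,\dots,e_4$ force the gains $K_1$ and $K_9$ to be nearly equal and nearly diagonal. This is not enough to compute products, since a deviation $\eta$ multiplied by a gain $1/\eta$ is not small. The tenth station multiplies the deviations by the gains themselves, which closes this loophole.
\end{remark}

\begin{lemma}
\label{network}(a) Suppose that $k\in\mathcal{H}^n$ satisfies $F(z,k(z))=0$ for all $F\in\mathcal{F}$. If every $K_i$ is the diagonal matrix whose entry in channel $c$ is the monomial $\mu(c)$ evaluated at $k$, then $E=0$.\newline
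(b) Let $K_1,\dots,K_{10}$ be arbitrary matrices over $\mathcal{H}$, and let $0\leq\eta\leq1$. Suppose that every entry of $E(z)$ has modulus at most $\eta\beta(z)$ for $|z|<1$. Let $k\in\mathcal{H}^n$ consist of the diagonal entries of $K_1$ in the reference channels $k_1,\dots,k_n$. Then
\[
|F(z,k(z))|\leq C_0\|F\|\,\eta\,\beta(z)^{D+1}\qquad\text{for all }F\in\mathcal{F},\ |z|<1.
\]
Here $C_0$ is a positive integer that depends only on $n$, $D$ and the cardinality of $\mathcal{F}$.
\end{lemma}

\begin{proof}
(a) The common gain commutes with $V$ and $\Pi$. Hence $e_1,\dots,e_4$ and $e_6$ vanish, and $o[c]=\mu(c)\sigma[c]$. The signal (\ref{prod}) equals $(k_i\nu-\mu)d_1[\nu]=0$, and (\ref{lin}) equals $F(z,k)d_1[k_1]=0$. Thus $\rho=0$, and so $e_7=0$.

(b) Fix a point $z$ of the disc, and evaluate all transfer functions there. The constants implied by $O(\cdot)$ depend only on $n$, $D$ and the cardinality of $\mathcal{F}$. Let $a_\mu$ be the diagonal entry of $K_1$ in the reference channel $\mu$. Let $P$ be the transfer matrix from $d$ to $\rho$, and let $\Delta$ be the largest modulus of an entry of $P$. Put $\kappa=\max\{\beta,|k_1|,\dots,|k_n|\}$. As $P$ is a submatrix of $E$,
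\[
\Delta\leq\eta\beta\leq\beta\leq\kappa.
\]

\emph{The structure of the gains.} The signal $\sigma$ depends only on $d_1$. So the transfer matrices from $d_1$ and $d_2$ to $e_1,\dots,e_4$ include
\begin{gather*}
K_4-K_1,\quad K_4-K_2,\quad K_5-K_1,\quad K_5V-VK_2,\\
K_6-K_1,\quad K_6\Pi-\Pi K_2,\quad K_9-K_2.
\end{gather*}
Their inner rows are $O(\Delta)$. Notice that every row of $\Pi K_2$ is an inner row of $K_2$. It follows that the inner rows of
\[
K_9-K_1,\qquad K_1V-VK_1,\qquad K_1\Pi-\Pi K_1
\]
are $O(\Delta)$. The second matrix shows that the off-diagonal entries of $K_1$ in an inner row $c$ are $O(\Delta)$. The entry $(c,\mu(c))$ of the third then shows that the diagonal entry is $a_{\mu(c)}+O(\Delta)$. With $A:=\operatorname{diag}(a_{\mu(c)})$, we conclude that
\begin{equation}
\text{the inner rows of }K_1-A\text{ and of }K_9-A\text{ are }O(\Delta). \label{inner}
\end{equation}

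The same argument, applied to all rows, gives $K_1-A=O(\eta\beta)$. The error $e_6$ bounds $K_7-K_1$ and $K_7-K_3$. Since $\rho$ does not depend on $d_3$, the transfer matrix from $d_3$ to $e_7$ is $K_{10}-K_3$. Hence $K_{10}-A=O(\eta\beta)$.

\emph{Amplification.} The transfer matrix from $(d_1,d_2)$ to $e_7$ consists of the corresponding columns of $K_{10}LP$, and the remaining columns of $P$ are zero. Row $(\mu,j)$ of $K_{10}LP$ equals $a_\mu$ times row $j$ of $P$, up to $O(\eta\beta\Delta)$. Therefore
\begin{equation}
|a_\mu|\Delta=O(\eta\beta^2),\qquad\mu\in\mathcal{M}. \label{amp}
\end{equation}

\emph{The products.} Fix a reference channel $\nu$, and let $\gamma_c$ be the transfer function from $d_1[\nu]$ to $\sigma[c]$. By (\ref{inner}), each $\gamma_c$ is $0$, $1$, $a_\nu$ or $O(\Delta)$. Again by (\ref{inner}), the transfer function from $d_1[\nu]$ to $o[c]$, for a working channel $c$, is
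\begin{equation}
a_{\mu(c)}\gamma_c+O\left(\Delta(\beta+|a_\nu|)\right). \label{work}
\end{equation}
We apply this to the signal (\ref{prod}), which is a component of $\rho$. It gives
\[
a_\mu=k_ia_\nu+O\left(\Delta(\beta+|a_\nu|)\right)
\]
for the chosen factorization $\mu=k_i\nu$. By induction on the degree $m$ of $\mu$, using $\Delta\leq\beta\leq\kappa$, we obtain
\begin{equation}
a_\mu=\mu(k)+O(\Delta\kappa^{m-1}). \label{mono}
\end{equation}

Next we claim that
\begin{equation}
\Delta\kappa^m=O(\eta\beta^{m+1}),\qquad0\leq m\leq D. \label{small}
\end{equation}
This is clear if $m=0$ or $\kappa=\beta$. Otherwise $\kappa=|k_i|$ for some $i$. Take $\mu=k_i^m$ in (\ref{mono}) and multiply by $\Delta$, to get
\[
\Delta\kappa^m\leq|a_\mu|\Delta+O(\beta\cdot\Delta\kappa^{m-1}).
\]
Now (\ref{small}) follows from (\ref{amp}) by induction on $m$.

\emph{The equations.} By (\ref{work}) and (\ref{mono}), the transfer function from $d_1[k_1]$ to the signal (\ref{lin}) equals $F(z,k)+O(\|F\|\Delta\kappa^D)$. Its modulus is at most $\Delta$. Together with (\ref{small}), this proves (b).
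\end{proof}

Combining the network with Theorem \ref{gap} gives our main result.

\begin{theorem}
\label{main}There is an algorithm that constructs from $\Phi$ a stable acyclic plant with rational coefficients and ten stations, with the following properties.\newline
(a) If $\Phi$ has a zero in $\mathbb{Z}^l$, then $T(K)=0$ for some finite-dimensional, stabilizing, diagonal controller $K$.\newline
(b) If $\Phi$ has no zero in $\mathbb{Z}^l$, then $\|T(K)\|_2>1$ and $\|T(K)\|_\infty>1$ for every admissible decentralized controller $K$.\newline
(c) The order of the plant and the dimensions of its signals are bounded independently of $\Phi$.\newline
Consequently, no algorithm distinguishes $J=0$ from $J\geq1$. In particular, none approximates $J$ within any fixed additive error or within any factor.
\end{theorem}

\begin{proof}
The plant is constructed in three steps.
\begin{description}
\item[Step 1.] Construct the set $\mathcal{F}$ of Theorem \ref{gap}.
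\item[Step 2.] Construct the network (\ref{meas}), (\ref{err}) for $\mathcal{F}$, with $D=11$. Neither its dimensions nor the constant $C_0$ depend on $\Phi$. Put $\Gamma=40C_0\max_{F\in\mathcal{F}}\|F\|$.
\item[Step 3.] Substitute $z=(1-s)/(1+s)$, and let $e$ be the signal $(e_1,\dots,e_7)$ passed through the filter $\Gamma/(s+1)$.
\end{description}
This plant is proper, stable and acyclic, and $T(K)=\Gamma E(z)/(s+1)$. The degrees in $z$ are bounded, which gives (c). Statement (a) follows from Theorem \ref{gap} and Lemma \ref{network}(a).

To prove (b), suppose that an admissible controller makes one of the two norms at most one. By (\ref{growth}), the hypothesis of Lemma \ref{network}(b) holds with $\eta=20/\Gamma$. The lemma then provides an approximate solution of $\mathcal{F}$. By Theorem \ref{gap}, $\Phi$ has an integer zero.

The last statements follow from Theorem \ref{mrdp}. Multiplying $e$ by a constant makes the gap as large as we wish.
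\end{proof}

\begin{remark}
The controller in (a) is diagonal, whereas (b) allows ten full blocks. The theorem therefore holds for every sparsity pattern between these two. In particular, it holds for a fixed number of single-input single-output stations.
\end{remark}

We now turn to the two measures of controller complexity that appear in \cite{JPS}. Both corollaries hold for either norm.

\begin{corollary}
\label{degree}No computable function of the plant bounds the least McMillan degree of a stabilizing decentralized controller with $\|T(K)\|<1$, for all plants that have such a finite-dimensional controller.
\end{corollary}

\begin{proof}
For controllers of a given McMillan degree, stability and the inequality $\|T(K)\|<1$ are semialgebraic conditions on the state space matrices. Their solvability is decidable \cite{Tarski}. A computable bound would thus allow us to distinguish the two cases of Theorem \ref{main}.
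\end{proof}

For the second corollary we regard each scalar measurement, with its control input, as a station. A nonzero off-diagonal entry of $K$ is called a \emph{link}.

\begin{corollary}
\label{links}Fix an integer $m\geq1$. No algorithm distinguishes plants for which a stabilizing controller without links gives $T(K)=0$ from plants for which every stabilizing controller with fewer than $m$ links gives $\|T(K)\|>1$.
\end{corollary}

\begin{proof}
Take $m$ uncoupled copies of the plant of Theorem \ref{main}. In case (a), no link is needed. In case (b), consider a stabilizing controller with fewer than $m$ links. For some copy, the corresponding rows of $K$ contain no link. That copy is stabilized by a diagonal controller, so its block of $T(K)$ has norm greater than one.
\end{proof}

\section{Decentralized implementability\label{sec5}}

\subsection{Problem formulation}

We return to exact specifications, in the setting of \cite{JPS}. All signals are infinitely differentiable, and no properness or stability is required. The plant and the specification are given by kernel representations with rational coefficients,
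\begin{equation}
\mathcal{P}_{\mathrm{full}}:\ R\left(\tfrac{d}{dt}\right)w+M\left(\tfrac{d}{dt}\right)c=0,\qquad\qquad\mathcal{S}:\ S\left(\tfrac{d}{dt}\right)w=0.
\end{equation}
Here $c=(c_1,\dots,c_r)$ and $c_i=(u_i,y_i)$. A local controller is a behavior
\begin{equation}
\mathcal{C}_i=\left\{(u_i,y_i)~\middle|~C_{i1}\left(\tfrac{d}{dt}\right)u_i+C_{i2}\left(\tfrac{d}{dt}\right)y_i=0\right\},
\end{equation}
where $[C_{i1}\ C_{i2}]$ is a real polynomial matrix of full row rank.

The controllers \emph{implement} $\mathcal{S}$ if $\mathcal{S}$ is the set of all $w$ that are compatible with the plant and with all the $\mathcal{C}_i$. Their interconnection with the plant is \emph{regular} if the rank of the combined equations is the sum of the individual ranks. The $y_i$ are declared outputs of the plant, so each $\mathcal{C}_i$ must accept $y_i$ as part of its input. By \cite{JPS}, this holds if and only if $C_{i1}$ has full row rank. Equivalently, for every $y_i$ there is a $u_i$ with $(u_i,y_i)\in\mathcal{C}_i$.\medskip

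\noindent\textbf{Decentralized implementability.} Decide whether there are local controllers that accept their declared outputs and implement $\mathcal{S}$ by regular interconnection.\medskip

For $r=1$, this problem is solved in \cite{JPS}.

\subsection{The solution}

The network of Section \ref{sec4} can be used again, with $z$ in the role of the differential operator.

\begin{theorem}
\label{exact}Decentralized implementability is undecidable for $r=10$.
\end{theorem}

\begin{proof}
Given a nonzero $F\in\mathbb{Z}[z,k_1,\dots,k_n]$, form the network (\ref{meas}), (\ref{err}) for $\mathcal{F}=\{F\}$, and replace $z$ by $d/dt$. Let $\mathcal{P}_{\mathrm{full}}$ be the resulting behavior, with $w=(d,e_1,\dots,e_7)$. Let $\mathcal{S}$ be defined by $e_1=\dots=e_7=0$, with $d$ free. By Theorem \ref{denef}, it suffices to show that the required controllers exist if and only if $F$ has a zero in $\mathbb{R}[z]^n$.

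(if) Take the controllers $u_i=K_i(d/dt)y_i$ of Lemma \ref{network}(a). They accept $y_i$ as input and implement $\mathcal{S}$. After a reordering, the combined equations are triangular in the variables other than $d$, with unit diagonal. So the interconnection is regular.

(only if) Suppose that the required controllers exist. We claim that $C_{i1}(d/dt)u=0$ implies $u=0$, for every $i$. Suppose instead that $u\neq0$ is a solution. Take $d=0$, $u_j=0$ for $j<i$, and $u_i=u$. This is consistent, because then $y_j=0$ for $j\leq i$. For $j>i$, in increasing order, choose $u_j$ with $(u_j,y_j)\in\mathcal{C}_j$, taking $u_j=0$ whenever $y_j=0$. The result is a trajectory of the controlled system.

If $i\leq7$, then $u_1,\dots,u_7$ all vanish except for $u_i$, and one of $e_1,e_2,e_3,e_6$ equals $\pm u$. If $i=8$ or $i=9$, then $\sigma=0$ and $e_4=\pm u$. If $i=10$, then $e_7=u$. In each case the specification is violated, which proves the claim.

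Thus $C_{i1}$ has full row rank and trivial kernel, so it is unimodular. Every local controller therefore has the form $u_i=K_i(d/dt)y_i$, with $K_i$ a real polynomial matrix. Since the errors vanish for all $d$, we have $E=0$. Lemma \ref{network}(b), with $\eta=0$, gives a zero of $F$ in $\mathbb{R}[z]^n$.
\end{proof}

\section{Concluding remarks}

We have shown that the optimal cost of decentralized linear time-invariant control is uncomputable, in both the $H_2$ and the $H_\infty$ norm. The result rests on two facts:\newline
(i) polynomial equations over stable transfer functions can describe integers, even when they are solved only approximately, and\newline
(ii) ten local controllers can be forced to solve any such equations.

It follows that there is no sequence of computable lower bounds, such as a hierarchy of convex relaxations, that converges to the optimal decentralized cost for every plant. It also follows that the implementability criteria of \cite{BT02,JPS} have no effective extension to arbitrary decentralized structures.

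Three questions remain open. We do not know how far the number ten can be lowered, and the case of two stations is of particular interest. Our lower bounds apply to linear time-invariant controllers, and say nothing about time-varying or nonlinear ones. Finally, the construction relies on large gains. It does not cover plants in which every measurement has its own noise and every control input is penalized.

\end{document}
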